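\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\po}{\mathbb{P}}
\newcommand{\qo}{\mathbb{Q}}
\newcommand{\so}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\upharpoonright}
\DeclareMathOperator{\cf}{cof}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\otp}{otp}

\title{The Ultrapower Axiom and the failure of GCH\\ at a strong cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldberg proved that the Ultrapower Axiom implies GCH at and above a supercompact cardinal. We show that his theorem fails for strong cardinals. Starting from one strong cardinal $\kappa$, we construct a model of the Ultrapower Axiom in which $\kappa$ is strong and GCH fails at every measurable cardinal. The value of $2^\kappa$ can be any $\lambda\geq\kappa^{++}$ of cofinality greater than $\kappa$ such that $(\kappa,\lambda]$ contains no inaccessible. The proof introduces a forcing that violates GCH and through which extender embeddings lift in at most one way. It uses no fine structure and no coding by stationary sets. Over an arbitrary model of GCH, it yields a Friedman--Magidor theorem with $2^\kappa=\kappa^{++}$, answering a question of Kaplan.
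\end{abstract}

How much does the structure of the $\sigma$-complete ultrafilters tell us about the continuum function? A natural setting for this question is Goldberg's Ultrapower Axiom (UA), the comparison principle for ultrapowers that holds in all known canonical inner models. It asserts that whenever $j_0\colon V\to N_0$ and $j_1\colon V\to N_1$ are ultrapowers by $\sigma$-complete ultrafilters, there are such ultrapowers $k_0\colon N_0\to N$ and $k_1\colon N_1\to N$, taken inside $N_0$ and $N_1$, with $k_0\circ j_0=k_1\circ j_1$. In the presence of a sufficiently large cardinal, this principle settles cardinal arithmetic from some point on.

\begin{theorem}[Goldberg, \cite{Goldberg}]\label{thm:goldberg}
Assume UA, and let $\kappa$ be supercompact. Then $2^\lambda=\lambda^+$ for every cardinal $\lambda\geq\kappa$.
\end{theorem}

To show that a smaller large cardinal does not suffice, one must violate GCH at it while keeping track of every $\sigma$-complete ultrafilter of the extension. Friedman and Magidor \cite{FM} accomplished this for normal measures, obtaining a unique normal measure on $\kappa$ together with $2^\kappa=\kappa^{++}$. Ben-Neria and Kaplan \cite{BK} extended the analysis to all ultrafilters, and answered a question of Goldberg with a model of UA in which $2^\kappa=\kappa^{++}$ and $\kappa$ is the only measurable cardinal. Both constructions code the generic by destroying stationary sets, and rely on the fine structure of the ground model.

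The case of a strong cardinal, mentioned in \cite{BK} as a possible setting for a local form of Theorem \ref{thm:goldberg}, is not covered by these constructions. A strong cardinal carries many non-normal measures that do not decompose into normal ones, and a failure of GCH there reflects to many smaller measurables. Recently Kaplan \cite{KaplanUA} found a class of forcings that preserve both UA and a strong cardinal $\kappa$, but he also showed that they cannot increase $2^\kappa$.

Our main theorem settles this case.

\begin{theorem}\label{thm:main}
Let $V=L[\vec E]$ be the canonical inner model for a strong cardinal $\kappa$. Let $\lambda\geq\kappa^{++}$ be a cardinal such that $\cf(\lambda)>\kappa$ and there is no inaccessible in $(\kappa,\lambda]$. Then there is a cofinality-preserving forcing extension in which:
\begin{enumerate}
\item UA holds.
\item $\kappa$ is strong and $2^\kappa=\lambda$.
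\item GCH fails at every measurable cardinal.
\end{enumerate}
\end{theorem}

In fact, UA holds in the extension for every assignment of such values to the measurable cardinals of $V$ (Theorem \ref{thm:UA}). The simplest assignment gives the following.

\begin{corollary}\label{cor:equi}
The theory ZFC + UA + ``there is a strong cardinal'' + ``$2^\alpha=\alpha^{++}$ for every measurable $\alpha$'' is equiconsistent with a strong cardinal.
\end{corollary}

Inner model theory enters the proof only through the classification of the elementary embeddings of $L[\vec E]$. The forcing and the analysis of its lifts work over any model of GCH. In \cite{Kaplan}, Kaplan proved a version of the Friedman--Magidor theorem over arbitrary ground models, and asked whether there is a similar version that violates GCH \cite[Question 5.2]{Kaplan}. The answer is positive.

\begin{theorem}\label{thm:FM}
Assume GCH. Let $\kappa$ be $(\kappa+2)$-strong, and let $1\leq\tau\leq\kappa^{++}$ be a cardinal. Then there is a cofinality-preserving extension $V[G]$ in which $2^\kappa=\kappa^{++}$ and:
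\begin{enumerate}
\item For every $(\kappa,\kappa^{++})$-extender $E\in V$ witnessing $(\kappa+2)$-strongness, there are exactly $\tau$ normal measures $W$ on $\kappa$ with $j_W\uhr V=j_E$.\footnote{Some bound on the length of $E$ is necessary, since $j_W(\kappa)<(2^\kappa)^+$.}
\item Every normal measure on $\kappa$ arises in this way.
\end{enumerate}
\end{theorem}

The main obstacle in both theorems is that an embedding $j$ of $V[G]$ with critical point $\beta$ is usually free to choose the $\beta$-th coordinate of $j(G)$. We remove this freedom as follows. At stage $\beta$ we add many functions $f\in\prod_{\alpha<\beta}\alpha^+$. Given any canonical function, for club many $\alpha$ the value $f(\alpha)$ is either zero or above it. There is no room for the second alternative at $j(f)(\beta)$, so $j(f)(\beta)=0$. On the other hand, on a club the forcing allows $f(\alpha)=0$ only if $f\uhr\alpha$ is one of the functions added at stage $\alpha$. It follows that $f$ itself appears at stage $\beta$ of $j(G)$, and a further requirement fixes its position there. This argument does not need $j$ to be definable over its domain. It can therefore be applied to each step of an iterated ultrapower, which is what controls the non-normal measures.

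The surrounding framework comes from earlier work. Nonstationary supports and the removal of generators by generic functions are from \cite{FM}. Our fusion and lifting arguments follow the perfect-tree methods of Kanamori \cite{Kanamori} and Friedman--Thompson \cite{FT}. Splitting a lift by an atomic forcing, and classifying the lifts with the Gap Forcing theorem, are from \cite{Kaplan}. The strategy of preserving UA by lifting iterations uniquely is that of \cite{BK,KaplanUA}.

Section \ref{sec:NS} collects what we need about nonstationary support iterations. Section \ref{sec:link} introduces the linking forcing. In Section \ref{sec:lift} we classify the lifts of a single extender and prove Theorem \ref{thm:FM}. In Section \ref{sec:UA} we lift iterations and prove Theorem \ref{thm:main}. Section \ref{sec:open} lists some questions.

We write $q\leq p$ when $q$ is stronger than $p$. A poset is $\beta$-closed if descending sequences of length less than $\beta$ have lower bounds. The ultrapower by a measure or extender $E$ is denoted by $j_E\colon V\to M_E$.

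\section{Nonstationary support iterations}\label{sec:NS}

The material of this section is standard; see \cite{FM,AKP}. We include the short proofs because we need to handle many dense sets at each step of a fusion.

Throughout the paper, $V$ satisfies GCH, $\kappa$ is measurable, and $I$ is the set of measurable cardinals $\leq\kappa$ of $V$. For $\gamma<\kappa$, let $\gamma^\dagger$ be the least element of $I$ above $\gamma$. A set of ordinals is \emph{nowhere stationary} if it is nonstationary in every inaccessible.

\begin{definition}
An iteration $\po=\po_{\kappa+1}$ of posets $\la\dot\qo_\gamma\colon\gamma\leq\kappa\ra$ is \emph{spaced} if it is taken with nowhere stationary supports and:
\begin{enumerate}
\item $\qo_0$ adds a Cohen real, and $\dot\qo_\gamma$ is trivial for $0<\gamma\notin I$.
\item $\dot\qo_\gamma$ is forced to be $\gamma$-closed for $\gamma\in I$.
\item $\po_{\gamma+1}\in V_\delta$ whenever $\delta>\gamma$ is inaccessible.
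\end{enumerate}
\end{definition}

Fix a spaced iteration. For a generic $G$, write $G_\gamma$ for its restriction to $\po_\gamma$. A union of fewer than $\gamma^\dagger$ nowhere stationary subsets of $I\setminus(\gamma+1)$ is nowhere stationary, and $|\po_{\gamma+1}|<\gamma^\dagger$. Hence the quotients $\po_\delta/G_{\gamma+1}$ are $\gamma^\dagger$-closed.

Let $D\subseteq\po_\delta$ be dense open and $\gamma<\delta$. A condition $p\in\po_\delta$ \emph{reduces $D$ at $\gamma$} if the set $\{r\in\po_{\gamma+1}\colon r^\frown p\uhr(\gamma,\delta)\in D\}$ is dense below $p\uhr(\gamma+1)$.

\begin{lemma}[Fusion for iterations]\label{lem:itfusion}
Let $\delta\leq\kappa$ be inaccessible. For $\gamma<\delta$, let $\mathcal D_\gamma$ be a family of fewer than $\gamma^\dagger$ dense open subsets of $\po_\delta$. Then for every $p\in\po_\delta$ there are $p^*\leq p$ and a club $C\subseteq\delta$ such that, for each $\gamma\in C$, $p^*$ reduces every member of $\mathcal D_\gamma$ at $\gamma$.
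\end{lemma}

\begin{proof}
Write $p'\leq_\gamma p$ if $p'\leq p$ and $p'\uhr(\gamma+1)=p\uhr(\gamma+1)$. This order is $\gamma^\dagger$-closed, and reduction at $\gamma$ is preserved by $\leq_\gamma$-extensions. To reduce a single set $D$, choose a maximal antichain of conditions $r\leq p\uhr(\gamma+1)$ that are initial segments of extensions of $p$ in $D$, and mix the tails of these extensions. By closure, every condition has a $\leq_\gamma$-extension reducing all of $\mathcal D_\gamma$.

We build a descending sequence $\la p_i\colon i\leq\delta\ra$ with $p_0=p$, clubs $C_i$ disjoint from $\supp(p_i)$, and a continuous increasing sequence $\la\nu_i\colon i\leq\delta\ra$. If $i$ is not a limit, choose $\nu_i\in\bigcap_{k\leq i}C_k$ above the earlier $\nu_k$. Let $p_{i+1}\leq_{\nu_i}p_i$ reduce all of $\mathcal D_{\nu_i}$ at $\nu_i$.

At a limit $i$, let $p_i$ agree with $p_k$ on $\nu_k+1$ for each $k<i$. If $i<\delta$, let $p_i$ be trivial at $\nu_i$ and a coordinatewise lower bound above $\nu_i$; this extends each $p_k$ because $\nu_i\in C_k$. The club $\{\nu_k\colon k<i\}$ of $\nu_i$ avoids $\supp(p_i)$, so the support is nowhere stationary. Take $p^*=p_\delta$ and $C=\{\nu_i\colon i<\delta\}$.
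\end{proof}

\begin{corollary}\label{cor:names}
Let $\delta\leq\kappa$ be inaccessible.
\begin{enumerate}
\item Suppose that $\la\theta_\gamma\colon\gamma<\delta\ra\in V$, $\theta_\gamma<\gamma^\dagger$, and $\la X_\gamma\colon\gamma<\delta\ra\in V[G_\delta]$, where $X_\gamma\colon\theta_\gamma\to V$. Then $V$ contains a club $C\subseteq\delta$ and a sequence assigning to each $\gamma\in C$ a $\po_{\gamma+1}$-name for $X_\gamma$.
\item If $A\in V$, then every $F\colon\delta\to A$ in $V[G_\delta]$ is computed from $G_\delta$ and a set $B\in V$ with $B\subseteq V_\delta\times A$ and $|B|\leq\delta$.
\item In $V[G_\delta]$, $\delta^+$ is preserved and $2^\delta=\delta^+$. If $\lambda$ is a cardinal of cofinality greater than $\delta$ in $V$, then $\lambda^\delta=|\lambda|$ in $V[G_\delta]$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Lemma \ref{lem:itfusion} and genericity to the dense sets deciding the values of $\dot X_\gamma$. For (2), do this with $X_\gamma=F\uhr\gamma$, obtaining $p^*\in G_\delta$ and $C$. Let $B$ consist of the triples $(r,\xi,z)$ such that, for some $\gamma\in C$ above $\xi$, $r\leq p^*\uhr(\gamma+1)$ and $r^\frown p^*\uhr(\gamma,\delta)\Vdash\dot F(\xi)=z$. Clause (3) follows from (2) and GCH.
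\end{proof}

\begin{corollary}\label{cor:cof}
If $\dot\qo_\gamma$ is forced to preserve cofinalities for each $\gamma<\delta$, then $\po_\delta$ preserves cofinalities.
\end{corollary}

\begin{proof}
By induction we may assume that $\delta$ is a limit point of $I$. Suppose that a regular $\theta$ acquires cofinality $\mu<\theta$. If $\mu<\delta$, this already happens in $V[G_{\mu+1}]$, contrary to the induction hypothesis. Since $|\po_\delta|\leq\delta^+$, the only other possibility is $\mu=\delta$ and $\theta=\delta^+$. Then $\delta$ is inaccessible, contradicting Corollary \ref{cor:names}.
\end{proof}

The Cohen real at stage $0$ gives $\po$ a gap at $\omega_1$. We will use the following instance of Hamkins' theorem.

\begin{theorem}[Gap Forcing theorem, \cite{Hamkins}]\label{thm:gap}
Let $i\colon V[G]\to N$ be the ultrapower by a $\sigma$-complete ultrafilter of $V[G]$. Then $N=M[i(G)]$, where $M=N\cap V$, and $i\uhr V\colon V\to M$ is definable in $V$ from parameters.
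\end{theorem}

\section{The linking forcing}\label{sec:link}

Call a cardinal $\lambda$ a \emph{possible value for $\alpha$} if $\lambda\geq\alpha^{++}$, $\cf(\lambda)>\alpha$, and there is no inaccessible in $(\alpha,\lambda]$. In $V$, fix a possible value $\ell(\alpha)$ for each inaccessible $\alpha\leq\kappa$. If $\ell(\alpha)$ is a limit cardinal, then it is singular, and we fix a cofinal map $c_\alpha$ from a smaller ordinal into $\ell(\alpha)$. Otherwise let $c_\alpha=\emptyset$. Let
$$\HH_\alpha=\big(H(\ell(\alpha))^V,\in,c_\alpha,\alpha\big),$$
where $c_\alpha$ is a predicate and $\alpha$ is a constant. We identify $\HH_\alpha$ with its universe. In $V$, it has size $\ell(\alpha)$ and is closed under $\alpha$-sequences. Write $\vec\HH$ for the sequence of these structures.

For the rest of this section, fix $\beta\in I$. We work in a cofinality-preserving extension of $V$ in which $\beta$ is inaccessible, $2^\beta=\beta^+$ and $\ell(\beta)^\beta=\ell(\beta)$.

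A \emph{column} is an infinite cardinal below $\beta$. A \emph{row of height $\gamma\leq\beta$} is a function $s$ on the columns below $\gamma$ such that $s(\alpha)<\alpha^+$. A \emph{matrix on $a$} is a family $\sigma=\la\sigma_x\colon x\in a\ra$ of rows of a common height. We assume given, for each $\alpha\in I\cap\beta$, a matrix $f^\alpha$ on $\HH_\alpha$ of height $\alpha$ with pairwise distinct rows. These will be the matrices added at earlier stages.

\begin{definition}\label{def:adm}
Let $\alpha$ be a column, and let $A\subseteq\HH_\beta$ have size at most $\alpha$. An ordinal $\nu<\alpha^+$ is \emph{safe for $A$} if $\nu>\otp(A\cap\beta^+)$. A matrix $\sigma$ of height greater than $\alpha$, on a superset of $A$, is \emph{admissible on $A$ at $\alpha$} if:
\begin{enumerate}
\item For every $x\in A$, $\sigma_x(\alpha)$ is either $0$ or safe for $A$.
\item If $x\in A$ and $\sigma_x(\alpha)=0$, then $\alpha\in I$ and $\sigma_x\uhr\alpha=f^\alpha_{e(x)}$ for some (unique) $e(x)\in\HH_\alpha$.
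\item For all $x_1,\ldots,x_n$ as in (2), where $n\geq1$, all formulas $\varphi$ and all finite sequences $\vec\xi$ of ordinals below $\alpha$,
$$\HH_\beta\models\varphi(x_1,\ldots,x_n,\vec\xi)\iff\HH_\alpha\models\varphi(e(x_1),\ldots,e(x_n),\vec\xi).$$
\end{enumerate}
\end{definition}

Admissibility passes to subsets of $A$, and it holds if all the values $\sigma_x(\alpha)$, $x\in A$, are safe. More generally:
\begin{itemize}
\item[$(*)$] Suppose that $\sigma$ is admissible on $A$ at $\alpha$, and that for every $x\in A$, either $\rho_x\uhr(\alpha+1)=\sigma_x\uhr(\alpha+1)$ or $\rho_x(\alpha)$ is safe for $A$. Then $\rho$ is admissible on $A$ at $\alpha$.
\end{itemize}

A \emph{filtration} of a set $a$ of size $\beta$ is a continuous increasing $\beta$-sequence of sets of size less than $\beta$ whose union is $a$. Any two filtrations of $a$ agree on a club.

\begin{definition}[The linking forcing]\label{def:link}
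A condition in $\so_\beta$ is a triple $q=(a,\la a_\alpha\ra_\alpha,w)$, where $\alpha$ ranges over the columns, such that:
\begin{enumerate}
\item $a\subseteq\HH_\beta$ has size $\beta$. We call $a$ the \emph{domain} of $q$.
\item $a_\alpha\subseteq a$ and $|a_\alpha|\leq\alpha$, and $\la a_\alpha\ra_\alpha$ agrees on a club with a filtration of $a$.
\item For each $x\in a\setminus a_\alpha$, $w_{x,\alpha}$ is a function from the rows of height $\alpha$ to $\alpha^+$.
\end{enumerate}
The entry $(x,\alpha)$ is \emph{free} if $x\in a_\alpha$, and \emph{prescribed} if $x\in a\setminus a_\alpha$. A matrix $\sigma$ on a superset of $a$ \emph{obeys} $q$ if, for every column $\alpha$ below its height, $\sigma$ is admissible on $a_\alpha$ at $\alpha$, and
$$\sigma_x(\alpha)=w_{x,\alpha}(\sigma_x\uhr\alpha)\quad\text{for all }x\in a\setminus a_\alpha.$$
We set $q'\leq q$ if the domain of $q'$ contains the domain of $q$, and every matrix of height less than $\beta$ that obeys $q'$ also obeys $q$.
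\end{definition}

The components of $q'$, $q_i$, and so on are denoted by $a',a'_\alpha,w'$ and $a^i,a^i_\alpha,w^i$. When we count or choose matrices obeying $q$, we mean matrices on the domain of $q$. Such a matrix is determined by its free entries. In particular, at most $2^\alpha$ matrices of height $\alpha+1$ obey $q$. A matrix obeying $q$ can be continued to any greater height, by placing arbitrary safe values at the new free entries.

If $\sigma$ has height $\gamma<\beta$ and obeys $q$, let $q[\sigma]\leq q$ be the result of prescribing every entry $(x,\alpha)$ with $\alpha<\gamma$ to be constantly $\sigma_x(\alpha)$. A matrix of height at least $\gamma$ obeys $q[\sigma]$ exactly when it obeys $q$ and extends $\sigma$.

Let $m(q)$ be the least $\alpha$ with $a_\alpha\neq\emptyset$. Write $q'\leq^*q$ if $q'\leq q$ and, for every column $\alpha$, either $a'_\alpha=\emptyset$ or $\emptyset\neq a_\alpha\subseteq a'_\alpha$. This relation is transitive.

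\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Suppose that $q'\leq q$ and $q$ prescribes $(x,\alpha)$. Then so does $q'$, and $w'_{x,\alpha}(\sigma_x)=w_{x,\alpha}(\sigma_x)$ for every $\sigma$ of height $\alpha$ obeying $q'$.
\item If $q'\leq q_0,q_1$ and $\gamma<\beta$, then there is $q''\leq q'$ with $q''\leq^*q_0,q_1$ and $m(q'')>\gamma$.
\item If $q$ is a condition and $a\subseteq a'\subseteq\HH_\beta$ with $|a'|=\beta$, then some $q'\leq q$ has domain $a'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every continuation of $\sigma$ that obeys $q'$ obeys $q$, so it has the value $w_{x,\alpha}(\sigma_x)$ at $(x,\alpha)$. A free entry would admit many values.

(2) For club many $\alpha$, both $a^0_\alpha$ and $a^1_\alpha$ are nonempty subsets of $a'_\alpha$. At all other columns, and at all columns $\leq\gamma$, prescribe the free entries of $q'$ to have a constant value that is safe for $a'_\alpha$.

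(3) Let $\la b_\alpha\ra_\alpha$ be a filtration of $a'$. For club many $\alpha$ we have $b_\alpha\cap a=a_\alpha$ and $|b_\alpha|\leq\alpha$. Let $a'_\alpha=b_\alpha$ for these $\alpha$, and $a'_\alpha=a_\alpha$ otherwise. Extend $w$ arbitrarily to the new prescribed entries.
\end{proof}

Let $\la q_i\colon i<\delta\ra$ be $\leq^*$-descending, where $\delta\leq\beta$ is a limit ordinal. Its \emph{limit} is the following triple $q$. The domain is $a=\bigcup_ia^i$. If $a^i_\alpha\neq\emptyset$ for all $i$, then $a_\alpha=\bigcup_ia^i_\alpha$; otherwise $a_\alpha=\emptyset$. For $x\in a\setminus a_\alpha$, the function $w_{x,\alpha}$ is taken from the first $q_i$ that prescribes $(x,\alpha)$. When $\delta<\beta$, the limit is a condition as soon as $|a_\alpha|\leq\alpha$ for all $\alpha$, since a union of $\delta$ filtrations is a filtration.

\begin{lemma}\label{lem:limit}
If the limit $q$ is a condition, then $q\leq^*q_i$ for every $i<\delta$.
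\end{lemma}

\begin{proof}
We show by induction on the height that a matrix $\sigma$ obeying $q$ obeys every $q_i$. Assume that this holds below the column $\alpha$. By Lemma \ref{lem:basic}(1), an entry $(x,\alpha)$ prescribed by some $q_i$ is prescribed by all later conditions, hence by $q$, and all these prescriptions agree at $\sigma_x\uhr\alpha$. So $\sigma$ respects them. If $a_\alpha\neq\emptyset$, then $\sigma$ is admissible on each $a^i_\alpha\subseteq a_\alpha$. If $a_\alpha=\emptyset$, then $a^i_\alpha=\emptyset$ for all large $i$. In that case $\sigma$ obeys these $q_i$ through the column $\alpha$, and so it obeys the earlier ones as well.
\end{proof}

Write $q'\preceq q$ if either $q'=q$, or $q'\leq^*q$ and $m(q')>m(q)$.

\begin{lemma}\label{lem:closed}
The order $(\so_\beta,\preceq)$ is $\beta$-closed and has the same generic filters as $(\so_\beta,\leq)$. The forcing $\so_\beta$ has size $\ell(\beta)$ and is $\beta^{++}$-c.c.
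\end{lemma}

\begin{proof}
Let $\la q_i\colon i<\delta\ra$ be strictly $\preceq$-descending, with $\delta<\beta$ a limit. Then $m(q_i)\geq i$. So if $a^i_\alpha\neq\emptyset$ for all $i$, then $\alpha\geq\delta$ and $|\bigcup_ia^i_\alpha|\leq\alpha$. Hence the limit is a condition, and it is a $\preceq$-lower bound. By Lemma \ref{lem:basic}(2), the identity is a dense embedding of $(\so_\beta,\preceq)$ into $(\so_\beta,\leq)$.

The size is $\ell(\beta)^\beta=\ell(\beta)$. Given $\beta^{++}$ conditions, we may assume, using $2^\beta=\beta^+$, that their domains form a $\Delta$-system, and that they have the same free entries and the same prescriptions on the root. Any two of them then have the common extension $(a\cup a',\la a_\alpha\cup a'_\alpha\ra_\alpha,w\cup w')$.
\end{proof}

Below, ``dense open'' refers to $\leq$. By Lemma \ref{lem:closed}, the intersection of fewer than $\beta$ dense open sets is dense open.

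Let $g\subseteq\so_\beta$ be generic. Each $q\in g$ is obeyed by exactly one matrix of height $m(q)$. These matrices cohere, and by Lemma \ref{lem:basic} their union is a matrix $f^\beta$ on $\HH_\beta$ of height $\beta$.

\begin{lemma}\label{lem:generic}
The rows of $f^\beta$ are pairwise distinct, and $g=\{q\in\so_\beta\colon f^\beta\text{ obeys }q\}$.
\end{lemma}

\begin{proof}
Distinct $x,y$ in the domain of a condition are both free in some column, where they can be given different safe values. So the rows are distinct by density.

If $q\in g$, then $g$ contains extensions $q'$ of $q$ with $m(q')$ arbitrarily large, so $f^\beta$ obeys $q$. Conversely, let $q$ be any condition, and suppose that the domain of $q'$ contains that of $q$. Either $q'\leq q$, or some $\sigma$ of height less than $\beta$ obeys $q'$ but not $q$. In the second case $q'[\sigma]$ forces that $f^\beta$ does not obey $q$. By density, if $f^\beta$ obeys $q$ then $q\in g$.
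\end{proof}

We turn to the fusion property. Admissibility ties different rows together, so a decision that is legitimate above one matrix need not be legitimate above another. Safe values resolve this difficulty.

\begin{lemma}[Fusion for the linking forcing]\label{lem:fusion}
For each column $\alpha$, let $D_\alpha\subseteq\so_\beta$ be dense open. Every condition has an extension $q^*$ such that $q^*[\sigma]\in D_\alpha$ for every column $\alpha$ and every $\sigma$ of height $\alpha+1$ obeying $q^*$.
\end{lemma}

\begin{proof}
Write $q'\leq_\alpha q$ if $q'\leq^*q$ and $a'_\gamma=a_\gamma$ for all columns $\gamma\leq\alpha$. We first deal with one matrix.

\begin{claim}\label{claim:step}
Let $\sigma$ of height $\alpha+1$ obey $q$, and let $\alpha\leq\theta<\beta$. There is $q^+\leq_\alpha q$ such that $a^+_\gamma=\emptyset$ for $\alpha<\gamma\leq\theta$, and $q^+[\sigma^+]\in D_\alpha$, where $\sigma^+$ is the unique matrix of height $\alpha+1$ that obeys $q^+$ and extends $\sigma$.
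\end{claim}

\begin{proof}
By Lemma \ref{lem:basic}(2), choose $q'\in D_\alpha$ with $q'\leq^*q[\sigma]$ and $m(q')>\theta$. We may assume that $q'$ uses the same functions as $q[\sigma]$ at all entries prescribed by $q[\sigma]$. Indeed, by Lemma \ref{lem:basic}(1) and induction on the height, this change does not affect which matrices obey $q'$.

Define $q^+$ with domain $a'$ as follows.
\begin{itemize}
\item For $\gamma\leq\alpha$, let $a^+_\gamma=a_\gamma$. Let $w^+_{x,\gamma}=w_{x,\gamma}$ for $x\in a\setminus a_\gamma$, and $w^+_{x,\gamma}=w'_{x,\gamma}$ for $x\in a'\setminus a$.
\item For $\gamma>\alpha$, let $a^+_\gamma=a'_\gamma$ and $w^+_{x,\gamma}=w'_{x,\gamma}$, with one exception: if $x\in a_\gamma$, $a'_\gamma=\emptyset$, and the row $s$ does not extend $\sigma_x$, then $w^+_{x,\gamma}(s)$ is a value safe for $a_\gamma$.
\end{itemize}
The unique matrix $\sigma^+$ of height $\alpha+1$ obeying $q'$ extends $\sigma$ and obeys $q^+$. The exception never applies to a matrix extending $\sigma^+$. Hence $q^+[\sigma^+]\leq q'$, and $q^+[\sigma^+]\in D_\alpha$.

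It remains to check that $q^+\leq q$. Let $\rho$ obey $q^+$. All the prescriptions of $q$ are retained in $q^+$. Admissibility of $\rho$ on $a_\gamma$ at $\gamma$ is clear if $\gamma\leq\alpha$ or $a'_\gamma\neq\emptyset$. So suppose that $\gamma>\alpha$ and $a'_\gamma=\emptyset$, and let
$$A=\{x\in a_\gamma\colon\rho_x\text{ extends }\sigma_x\}.$$
Define a matrix $\rho'$ on $a'$ of height $\gamma+1$. Its rows indexed by $A$ are copied from $\rho$. Every other row follows $w'$ at the prescribed entries of $q'$, and takes safe values at the free entries of $q'$. The rows indexed by $A$ also follow $w'$, because they extend the corresponding rows of $\sigma$. At each column where $q'$ has free entries, $\rho$ is admissible on them, and hence so is $\rho'$, by $(*)$.

Thus $\rho'$ obeys $q'$. Since $q'\leq q$, it follows that $\rho'$ is admissible on $a_\gamma$ at $\gamma$. Now $\rho$ agrees with $\rho'$ on $A$ through the column $\gamma$, and $\rho_x(\gamma)$ is safe for $a_\gamma$ when $x\in a_\gamma\setminus A$. A second application of $(*)$ shows that $\rho$ is admissible on $a_\gamma$ at $\gamma$.
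\end{proof}

Starting from the given condition $q_0$, we construct a $\leq^*$-descending sequence $\la q_i\colon i\leq\beta\ra$, taking limits at limit stages. If $i$ is not a column, let $q_{i+1}=q_i$.

Suppose that $i=\alpha$ is a column. Let $\theta=2^\alpha$, and list the matrices of height $\alpha+1$ obeying $q_\alpha$ as $\la\sigma^k\colon k<\theta\ra$, allowing repetitions. Build a $\leq_\alpha$-descending sequence $\la r_k\colon k\leq\theta\ra$ with $r_0=q_\alpha$. At most one matrix of height $\alpha+1$ obeys $r_k$ and extends $\sigma^k$. If there is one, apply Claim \ref{claim:step} to it to obtain $r_{k+1}$; otherwise let $r_{k+1}=r_k$. At limit $k$, take the limit. This is a condition: the free entries in columns $\leq\alpha$ do not change, there are none in columns in $(\alpha,\theta]$, and in higher columns we take unions of at most $\theta$ sets. Let $q_{\alpha+1}=r_\theta$.

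For a limit $i<\beta$, the triple $q_i$ is a condition, because the free entries in a column $\gamma$ do not change after stage $\gamma$, and up to that stage we take unions of at most $\gamma$ sets. For $i=\beta$ we must also check the filtration requirement. For $k<\beta$, fix a filtration $\la b^k_\gamma\ra_\gamma$ of $a^k$ and a club on which $b^k_\gamma=a^k_\gamma\neq\emptyset$. At the columns in the diagonal intersection of these clubs,
$$a^\beta_\gamma=a^\gamma_\gamma=\bigcup_{k<\gamma}b^k_\gamma,$$
and the right-hand side is a filtration of $a^\beta$.

Let $q^*=q_\beta$. If $\sigma$ of height $\alpha+1$ obeys $q^*$, then it extends some $\sigma^k$ from stage $\alpha$. Its restrictions to the domains of $r_k$ and $r_{k+1}$ obey these conditions. So the claim was applied at step $k$, and $q^*[\sigma]\leq r_{k+1}[\sigma^+]\in D_\alpha$.
\end{proof}

\begin{corollary}\label{cor:sacks}
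For every function $F$ from $\beta$ to the ground model in an extension by $\so_\beta$, the ground model contains a sequence $\la X_\alpha\ra_\alpha$ with $F(\alpha)\in X_\alpha$ and $|X_\alpha|\leq2^\alpha$ for all columns $\alpha$. The forcing $\so_\beta$ preserves cofinalities and forces $2^\beta=\ell(\beta)$.
\end{corollary}

\begin{proof}
For the first assertion, apply Lemma \ref{lem:fusion} to the sets of conditions deciding $\dot F(\alpha)$. It follows that $\beta^+$ is preserved, and Lemma \ref{lem:closed} takes care of the other cofinalities. Applying Lemma \ref{lem:fusion} to the sets of conditions deciding $\dot Z\cap\alpha$, we see that each $Z\subseteq\beta$ in the extension is determined by $f^\beta$, a condition $q^*$, and a ground model function from the matrices of height less than $\beta$ obeying $q^*$ to bounded subsets of $\beta$. So $2^\beta\leq\ell(\beta)$. The rows of $f^\beta$ give the reverse inequality.
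\end{proof}

\section{Lifting extenders}\label{sec:lift}

In addition to $\vec\HH$, fix a function $t$ on $I$ with $1\leq t(\beta)\leq\ell(\beta)$. Let $\po$ be the spaced iteration whose stage $\beta\in I$ forces with $(\so_\beta,\preceq)$ and chooses an ordinal below $t(\beta)$. Formally, $\qo_\beta$ consists of $t(\beta)$ disjoint copies of $(\so_\beta,\preceq)$ below a weakest condition. Here $\so_\beta$ is defined in $V[G_\beta]$ from the matrices added at earlier stages.

By induction, using Corollaries \ref{cor:names}, \ref{cor:cof} and \ref{cor:sacks}, each $V[G_\beta]$ satisfies the assumptions of Section \ref{sec:link}. Thus $\po$ preserves cofinalities and forces $2^\beta=\ell(\beta)$ for every $\beta\in I$. Fix a generic $G\subseteq\po$, and let $g_\beta$ and $f^\beta$ be the $\so_\beta$-generic and the matrix that it determines.

\begin{definition}
Let $j\colon V\to M$ be an elementary embedding, definable in $V$, with critical point $\alpha\leq\kappa$.
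\begin{enumerate}
\item $j$ is \emph{narrow} if there is $h\colon\alpha\to\alpha$ such that $h(\gamma)<\gamma^\dagger$ for all $\gamma$, and every element of $M$ has the form $j(F)(\alpha,\xi)$, where $F\in V$ is a function on $\alpha\times\alpha$ and $\xi<j(h)(\alpha)$.
\item $j$ is \emph{full} if $j(\vec\HH)_\alpha=\HH_\alpha$.
\end{enumerate}
An extender is narrow or full if its ultrapower embedding is.
\end{definition}

Suppose that $j$ is full. Then $H(\alpha^{++})\subseteq M$, so $\alpha$ is measurable in $M$ and $\alpha\in j(I)$. Also $j(\po)_\alpha=\po_\alpha$. By Corollary \ref{cor:names}(2), the models $M[G_\alpha]$ and $V[G_\alpha]$ have the same $\alpha$-sequences from $\HH_\alpha$, and in particular the same subsets of $\alpha$. So they compute the same forcing $\so_\alpha$.

\begin{lemma}\label{lem:lift}
Let $j\colon V\to M$ be narrow and full, with critical point $\alpha$. For every $\eta<j(t)(\alpha)$, $j$ lifts to an embedding $j_\eta\colon V[G]\to M[j_\eta(G)]$, definable in $V[G]$, such that stage $\alpha$ of $j_\eta(G)$ consists of $g_\alpha$ and $\eta$.
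\end{lemma}

\begin{proof}
Let $h$ witness that $j$ is narrow. We lift $j$ in three steps, denoting each lift by $j$. After each step, every element of the target model still has the form $j(F)(\alpha,\xi)$, with $F$ in the domain model and $\xi<j(h)(\alpha)$. When this element is a dense open set, we may assume that all values of $F$ are dense open.

\emph{Step 1: the forcing $\po_\alpha$.} Let $K_{\alpha+1}$ be the $j(\po)_{\alpha+1}$-generic over $M$ determined by $G_\alpha$, $g_\alpha$ and $\eta$. For $p\in\po_\alpha$ we have $j(p)\uhr\alpha=p$ and $\alpha\notin\supp(j(p))$. The conditions
\begin{equation}\label{eq:one}
r^\frown j(p)\uhr(\alpha,j(\alpha)),\qquad p\in G_\alpha,\quad r\in K_{\alpha+1},\quad r\uhr\alpha\leq p,
\end{equation}
generate a filter $K\subseteq j(\po_\alpha)$ containing $j[G_\alpha]$. Let $D=j(F)(\alpha,\xi)$ be dense open in $j(\po_\alpha)$. Apply Lemma \ref{lem:itfusion} to the families $\{F(\gamma,\zeta)\colon\zeta<h(\gamma)\}$. By genericity and elementarity, there is $p\in G_\alpha$ such that $j(p)$ reduces $D$ at $\alpha$. Hence $K$ meets $D$, and $j$ lifts to $j\colon V[G_\alpha]\to M[K]$.

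\emph{Step 2: the forcing $\qo_\alpha$.} Let $q=(a,\la a_\gamma\ra_\gamma,w)\in g_\alpha$. The rows of $j(q)$ that are free at a column $\gamma<\alpha$ are those indexed by $j[a_\gamma]$. By the filtration requirement, the rows that are free at $\alpha$ are those indexed by $j[a]$.

Let $\sigma^q$ be the matrix on $j(a)$ of height $\alpha+1$ such that, for $x\in a$,
$$\sigma^q_{j(x)}\uhr\alpha=f^\alpha_x\quad\text{and}\quad\sigma^q_{j(x)}(\alpha)=0,$$
and whose other rows follow $j(w)$. If $u\in V[G_\alpha]$ enumerates $a$ in order type $\alpha$, then $u$, $j\circ u=j(u)\uhr\alpha$ and $f^\alpha$ all belong to $M[K]$. Therefore $\sigma^q\in M[K]$.

We check that $\sigma^q$ obeys $j(q)$. For $\gamma<\alpha$, the restriction of $f^\alpha$ to $a$ and to height $\gamma$ lies in $V[G_\alpha]$ and obeys $q$, and its image under $j$ is the restriction of $\sigma^q$ to height $\gamma$. At the column $\alpha$, Definition \ref{def:adm} holds with $e(j(x))=x$. Indeed, $K$ adds the matrix $f^\alpha$ at stage $\alpha$, we have $j(\vec\HH)_\alpha=\HH_\alpha$, and $j$ embeds $\HH_\alpha$ elementarily into $j(\HH_\alpha)$ fixing all ordinals below $\alpha$.

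If $q'\leq q$ are in $g_\alpha$, then $\sigma^{q'}$ obeys $j(q)$ and agrees with $\sigma^q$ on $j[a]$, so it extends $\sigma^q$. Hence the conditions
\begin{equation}\label{eq:two}
j(q)[\sigma^q],\qquad q\in g_\alpha,
\end{equation}
generate a filter on $j(\so_\alpha)$ containing $j[g_\alpha]$. Let $D=j(F)(\alpha,\xi)$ be dense open in $j(\so_\alpha)$. Choose $q\in g_\alpha$ as in Lemma \ref{lem:fusion} for the sets $D_\gamma=\bigcap_{\zeta<h(\gamma)}F(\gamma,\zeta)$. By elementarity, $j(q)[\sigma^q]\in D$. So the filter is generic over $M[K]$. At stage $j(\alpha)$, choose the $j$-image of the ordinal that $G$ chose at stage $\alpha$. Then $j$ lifts to $V[G_{\alpha+1}]$.

\emph{Step 3: the remaining stages.} The quotient $\po/G_{\alpha+1}$ is $\alpha^+$-closed. For a dense open set $j(F)(\alpha,\xi)$, its generic therefore meets the intersection of all the values of $F$. So the pointwise image of this generic generates a generic filter, and $j$ lifts to $V[G]$.
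\end{proof}

The next theorem shows that there are no other lifts. It allows $j$ to be followed by a further embedding, and it does not require the lift to be definable in $V[G]$. Both features are needed in Section \ref{sec:UA}.

\begin{theorem}\label{thm:unique}
Let $j\colon V\to M$ be narrow, with critical point $\alpha$. Let $k\colon M\to M'$ be an elementary embedding, definable in $M$, that is either the identity or has critical point above $\alpha$. Suppose that in some outer model of $V[G]$ there is an elementary embedding $i\colon V[G]\to N=M'[i(G)]$ extending $k\circ j$.

Then $j$ is full. Moreover, there are $\eta<j(t)(\alpha)$ and an elementary embedding $k^*\colon M[j_\eta(G)]\to N$ extending $k$ such that $i=k^*\circ j_\eta$.
\end{theorem}

\begin{proof}
If $k$ is not the identity, then its critical point $\mu$ is measurable in $M$, we have $V_\mu^M=V_\mu^{M'}$, and $k$ fixes this set pointwise. So in either case $i(\po)_{\alpha+1}=j(\po)_{\alpha+1}$, and $k$ fixes every condition in this poset. Likewise $i(\vec\HH)_\alpha=j(\vec\HH)_\alpha$. Denote this structure by
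$$\HH'=\big(H(\lambda')^M,\in,c',\alpha\big).$$
Since $i(p)\uhr\alpha=p$ for $p\in\po_\alpha$, we have $i(G)_\alpha=G_\alpha$. Write $f=f^\alpha$.

\begin{claim}\label{claim:zero}
For every $x\in\HH_\alpha$, $i(f_x)(\alpha)=0$.
\end{claim}

\begin{proof}
Let $q\in g_\alpha$ have domain $a\ni x$. The matrix $i(f)$ obeys $i(q)$, and the rows of $i(q)$ that are free at $\alpha$ are those indexed by $i[a]$. Hence $i(f_x)(\alpha)$ is either $0$ or greater than
$$\otp\big(i[a]\cap i(\alpha^+)\big)=\otp(a\cap\alpha^+).$$
By Lemma \ref{lem:basic}(3) and genericity, these order types are unbounded in $(\alpha^+)^V$. However, $i(\po)$ preserves cardinals over $M'\subseteq V$, so $i(f_x)(\alpha)<(\alpha^+)^{M'}\leq(\alpha^+)^V$. Thus the value is $0$.
\end{proof}

By Definition \ref{def:adm}(2), $\alpha\in i(I)$. Let $f'$ be the matrix on $\HH'$ added by $i(G)$ at stage $\alpha$. The same clause shows that for each $x\in\HH_\alpha$ there is a unique $e(x)\in\HH'$ such that
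$$f'_{e(x)}=i(f_x)\uhr\alpha=f_x.$$

\begin{claim}
$\HH'=\HH_\alpha$, and $e$ is the identity.
\end{claim}

\begin{proof}
Any finitely many elements $\vec x$ of $\HH_\alpha$ lie in the domain of a condition in $g_\alpha$. By the elementarity of $i$ and Definition \ref{def:adm}(3), for ordinals $\vec\xi$ below $\alpha$,
$$\HH_\alpha\models\varphi(\vec x,\vec\xi)\iff i(\HH_\alpha)\models\varphi(i(\vec x),\vec\xi)\iff\HH'\models\varphi(e(\vec x),\vec\xi).$$
So $e\colon\HH_\alpha\to\HH'$ is elementary, and it fixes every ordinal $\leq\alpha$.

Suppose that $\delta$ is the least ordinal moved by $e$. Then $\delta$ is regular in $V$, since a cofinal map from a smaller ordinal into $\delta$ would belong to $\HH_\alpha$ and be fixed by $e$. As GCH holds and $(\alpha,\ell(\alpha))$ contains no inaccessible, $\delta=\nu^+$ for some cardinal $\nu$. But then $e(\delta)=(\nu^+)^M\leq\delta$, a contradiction. So $e$ fixes all ordinals. Every element of $\HH_\alpha$ is the range of a function in $\HH_\alpha$ whose domain is an ordinal. By $\in$-induction, $e$ is the identity, and $\HH_\alpha\prec\HH'$.

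If $\ell(\alpha)=\nu^+$, then $\nu$ is the largest cardinal of both structures, and so $\lambda'=(\nu^+)^M\leq\ell(\alpha)$. If $\ell(\alpha)$ is singular, then the domain of $c_\alpha$ is an element of $\HH_\alpha$, so $c'=c_\alpha$ by elementarity, and this map is cofinal in $\lambda'$. In both cases $\lambda'=\ell(\alpha)$. Since $M\subseteq V$, the structures are equal.
\end{proof}

Thus $j$ is full and $f'=f$. By Lemma \ref{lem:generic}, the $\so_\alpha$-generic at stage $\alpha$ of $i(G)$ is $g_\alpha$. Let $\eta$ be the ordinal chosen there, so that $i(G)_{\alpha+1}=j_\eta(G)_{\alpha+1}$. We lift $k$ along the three steps of Lemma \ref{lem:lift}.

First, $k$ maps the condition (\ref{eq:one}) to $r^\frown i(p)\uhr(\alpha,i(\alpha))$. This belongs to $i(G_\alpha)$, since $r$ and $i(p)$ do. So $k$ lifts to $M[K]$, with $k\circ j_\eta=i$ on $V[G_\alpha]$.

Next, let $q\in g_\alpha$ have domain $a$. Then $k$ maps the condition (\ref{eq:two}) to $i(q)[k(\sigma^q)]$. The matrix $k(\sigma^q)$ has height $\alpha+1$ and obeys $i(q)$. For $x\in a$, its row $i(x)$ is $f_x$ followed by $0$. By Claim \ref{claim:zero}, it agrees with $i(f)$ on these rows, which contain all the free entries of $i(q)$ in columns $\leq\alpha$. Hence $i(f)$ extends $k(\sigma^q)$, and so it obeys $i(q)[k(\sigma^q)]$. By Lemma \ref{lem:generic}, this condition belongs to $i(g_\alpha)$. Also, $k$ maps the ordinal chosen by $j_\eta(G)$ at $j(\alpha)$ to the one chosen by $i(G)$ at $i(\alpha)$. So $k$ lifts again, with $k\circ j_\eta=i$ on $V[G_{\alpha+1}]$.

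Finally, the rest of $j_\eta(G)$ is generated by the conditions $j_\eta(p)$, for $p$ in the generic for $\po/G_{\alpha+1}$. These are mapped by $k$ to the conditions $i(p)$, which lie in the corresponding part of $i(G)$. This gives $k^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FM}]
Let $\ell(\alpha)=\alpha^{++}$. Then an embedding $j\colon V\to M$ with critical point $\kappa$ is full exactly when $V_{\kappa+2}\subseteq M$. If $\tau<\kappa$, let $t(\alpha)=\tau$ for $\alpha>\tau$, and $t(\alpha)=1$ otherwise. If $\tau$ is $\kappa$, $\kappa^+$ or $\kappa^{++}$, let $t(\alpha)$ be $\alpha$, $\alpha^+$ or $\alpha^{++}$, respectively. So $j(t)(\kappa)=\tau$ for every such full $j$. We already know that $\po$ preserves cofinalities and forces $2^\kappa=\kappa^{++}$.

Let $E$ be as in clause 1, and let $j=j_E$. Then $j$ is full, and it is narrow with $h(\gamma)=\gamma^{++}$. By Lemma \ref{lem:lift} and Theorem \ref{thm:unique}, its lifts are exactly the pairwise distinct embeddings $j_\eta$, $\eta<\tau$. For $\xi<\kappa^{++}$, let $u_\xi(\gamma)$ be the index of $f^\kappa_\xi\uhr\gamma$ as a row of $f^\gamma$, if it is one, and $0$ otherwise. Then $j_\eta(u_\xi)(\kappa)=\xi$. So every element of $M_E[j_\eta(G)]$ has the form $j_\eta(F)(\kappa)$, and $j_\eta$ is the ultrapower by its derived normal measure. This proves clause 1.

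For clause 2, let $W\in V[G]$ be a normal measure on $\kappa$. By Theorem \ref{thm:gap}, $j=j_W\uhr V\colon V\to M$ is definable in $V$. Let $z\in M$, and write $z=j_W(F)(\kappa)$ with $F\colon\kappa\to V$ in $V[G]$. For inaccessible $\gamma<\kappa$, we have $2^\gamma\leq\gamma^{++}$ in $V[G_\kappa]$, and $\po_{\gamma+1}$ is $\gamma^{+3}$-c.c. By Corollary \ref{cor:sacks} followed by Corollary \ref{cor:names}(1), there is $F'\in V$ such that
$$F(\gamma)\in\{F'(\gamma,\zeta)\colon\zeta<\gamma^{++}\}$$
for all inaccessible $\gamma$ in a club. Hence $z=j(F')(\kappa,\xi)$ for some $\xi<(\kappa^{++})^M$. So $j$ is narrow, and it is full by Theorem \ref{thm:unique}. The representation just obtained shows that $j$ is the ultrapower by its derived $(\kappa,\kappa^{++})$-extender.
\end{proof}

\section{Lifting iterations and the Ultrapower Axiom}\label{sec:UA}

In this section $V=L[\vec E]$ is Mitchell's canonical inner model for a strong cardinal $\kappa$, which is also the ground model in \cite{KaplanUA}. We use only the following classical properties. For the model and its extender sequence, see \cite{MitchellHyper,MitchellHandbook}. For the fact that elementary embeddings of the core model are iteration maps, see \cite[Chapter 8]{Zeman} and \cite{Schindler}.

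\begin{fact}\label{fact:K}
$V$ satisfies GCH, and there is a definable sequence of extenders $\vec E=\la E(\alpha,\xi)\colon\alpha\leq\kappa,\ \xi<o(\alpha)\ra$, with $o(\kappa)=\mathrm{Ord}$, such that:
\begin{enumerate}
\item (Coherence) $E=E(\alpha,\xi)$ is an $(\alpha,\alpha+1+\xi)$-extender. The part of $j_E(\vec E)$ with critical points $\leq\alpha$ is the part of $\vec E$ that lexicographically precedes $(\alpha,\xi)$. In particular, $o^{M_E}(\alpha)=\xi$.
\item (No overlaps) A cardinal $\alpha$ is measurable if and only if $\alpha\leq\kappa$ and $o(\alpha)>0$. In that case $o(\gamma)<\alpha$ for every $\gamma<\alpha$.
\item (Strength) For every $\theta$ there is $E=E(\kappa,\xi)$ with $V_\theta\subseteq M_E$ and $j_E(\kappa)>\theta$.
\item (Classification) Every definable elementary embedding $j\colon V\to M$ with ${}^\omega M\subseteq M$ is the embedding of a finite iteration
$$V=M_0\to M_1\to\cdots\to M_n=M$$
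with increasing critical points, in which $M_{m+1}$ is the ultrapower of $M_m$ by an extender on its sequence.\footnote{Finiteness follows from closure under $\omega$-sequences, because the sequence of the first $\omega$ critical points of an infinite iteration does not belong to its final model.}
\end{enumerate}
\end{fact}

By (1) and (2), every extender on the sequence is narrow, as witnessed by $h(\gamma)=|\omega+\gamma+o(\gamma)|^+$.

Let $\vec\HH$ be arbitrary, let $t$ be constantly $1$, and let $G\subseteq\po$ be generic. Each full extender on the sequence now has exactly one lift to $V[G]$, which we call its \emph{canonical lift}. By elementarity, the results of Section \ref{sec:lift} also hold over every finite iterate of $V$, for the images of $\vec\HH$ and $\po$. So every finite iteration by full extenders has a canonical lift, obtained by composing the canonical lifts of its steps.

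\begin{lemma}\label{lem:factor}
Let $i\colon V[G]\to N$ be an elementary embedding definable in $V[G]$. Suppose that $i\uhr V\colon V\to M$ is definable in $V$, and that $M$ is closed under $\omega$-sequences in $V$. Then every extender in the iteration given by Fact \ref{fact:K}(4) is full, and $i$ is the canonical lift of this iteration. In particular, $i$ is determined by $i\uhr V$.
\end{lemma}

\begin{proof}
Let $j_{m,m'}\colon M_m\to M_{m'}$ be the iteration maps. We define $j_{0,m}(\po)$-generics $G^m$ over $M_m$, and embeddings $i_m\colon M_m[G^m]\to N$ that extend $j_{m,n}$ and send $G^m$ to $i(G)$. Start with $G^0=G$ and $i_0=i$.

Given $G^m$ and $i_m$ with $m<n$, apply Theorem \ref{thm:unique} over $M_m$, with $j=j_{m,m+1}$, $k=j_{m+1,n}$ and the embedding $i_m$ of the outer model $V[G]$. The hypothesis on $k$ holds because the critical points increase. We conclude that $j_{m,m+1}$ is full, and that $i_m$ factors as the canonical lift $M_m[G^m]\to M_{m+1}[G^{m+1}]$ followed by an embedding $i_{m+1}$ extending $j_{m+1,n}$.

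The last embedding $i_n$ is the identity on $M_n$. Hence $G^n\subseteq i(G)$, these generics are equal, and $i_n$ is the identity.
\end{proof}

Call an extender on the sequence \emph{good} if it is full and its ultrapower is closed under sequences of length its critical point. A \emph{good iteration} is a finite iteration in which each extender is good in the model to which it is applied. Its critical points need not increase.

\begin{lemma}\label{lem:good}
The ultrapower of $V[G]$ by any $\sigma$-complete ultrafilter $U\in V[G]$ is the canonical lift of a good iteration.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:gap}, Lemma \ref{lem:factor} applies to $i=j_U$. We keep the notation of its proof. Fix $m<n$, and let $\alpha_m$ be the critical point of $j_{m,m+1}$. It remains to show that $M_{m+1}$ is closed under $\alpha_m$-sequences in $M_m$.

The embedding $i_m$ is a composition of canonical lifts, so it is definable in $M_m[G^m]$. Every element of $N$ has the form $i_m(F)([\mathrm{id}]_U)$. Hence $i_m$ is the ultrapower by an $\alpha_m$-complete ultrafilter of $M_m[G^m]$, and $N$ is closed under $\alpha_m$-sequences in $M_m[G^m]$. By Theorem \ref{thm:gap} over $M_m$, every $\alpha_m$-sequence of ordinals in $M_m$ lies in $N\cap M_m=M_n\subseteq M_{m+1}$.
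\end{proof}

\begin{lemma}\label{lem:compare}
Let $\pi_0\colon V\to M^0$ and $\pi_1\colon V\to M^1$ be the embeddings of good iterations. Then there are good iterations of $M^0$ and $M^1$ with a common final model, whose embeddings $k_0,k_1$ satisfy $k_0\circ\pi_0=k_1\circ\pi_1$.
\end{lemma}

\begin{proof}
It suffices to show that two iterations of length at most one can be completed to a commuting square by iterations of length at most one. The general case follows by filling in a finite grid, applying this statement inside the iterates.

The only nontrivial case is that of distinct good extenders $E$ and $F$, with critical points $\alpha$ and $\alpha'$. Say that $E$ precedes $F$, so $\alpha\leq\alpha'$. By coherence, $E$ is on the sequence of $M_F$. Since $M_F$ is closed under $\alpha$-sequences, the ultrapower of $M_F$ by $E$ is $j_E\uhr M_F\colon M_F\to j_E(M_F)$. By elementarity, $j_E(M_F)$ is also the ultrapower of $M_E$ by $j_E(F)$. Denoting the latter embedding by $k$, we have
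$$(j_E\uhr M_F)\circ j_F=k\circ j_E.$$

The extender $j_E(F)$ is good in $M_E$ by elementarity. We check that $E$ is good in $M_F$. The model $j_E(M_F)$ is closed under $\alpha$-sequences in $M_E$, hence in $V$, hence in $M_F$. Next, $j_F(\vec\HH)_\alpha=\HH_\alpha$. This is clear if $\alpha<\alpha'$, and it holds because $F$ is full if $\alpha=\alpha'$. Since $E$ is full and $k$ has critical point $j_E(\alpha')\geq j_E(\alpha)$, we also have
$$j_E(j_F(\vec\HH))_\alpha=k(j_E(\vec\HH))_\alpha=j_E(\vec\HH)_\alpha=\HH_\alpha.$$
So $E$ is full in $M_F$.
\end{proof}

\begin{theorem}\label{thm:UA}
For every choice of $\vec\HH$, the model $V[G]$ satisfies UA, and $2^\alpha=\ell(\alpha)$ for each of its measurable cardinals $\alpha$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:gap}, every measurable cardinal of $V[G]$ belongs to $I$. This gives the second assertion.

Let $U_0,U_1$ be $\sigma$-complete ultrafilters of $V[G]$, with ultrapowers $N_0,N_1$. By Lemma \ref{lem:good}, $j_{U_0}$ and $j_{U_1}$ are the canonical lifts of good iterations. Compare these iterations by Lemma \ref{lem:compare}, obtaining $k_0$ and $k_1$. Let $k_0^*$ and $k_1^*$ be their canonical lifts to $N_0$ and $N_1$; they are definable in $N_0$ and $N_1$, respectively. The embeddings $k_0^*\circ j_{U_0}$ and $k_1^*\circ j_{U_1}$ have the same restriction to $V$, and this restriction is the embedding of a good iteration. By Lemma \ref{lem:factor}, they are the same embedding $i\colon V[G]\to N$.

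We pass to a comparison by ultrafilters using an argument of Goldberg (see \cite[Section 2]{KaplanUA}). Let $s_0=k_0^*([\mathrm{id}]_{U_0})$ and $s_1=k_1^*([\mathrm{id}]_{U_1})$. Then
$$X=\{i(F)(s_0,s_1)\colon F\in V[G]\}$$
is an elementary substructure of $N$ containing the ranges of $k_0^*$ and $k_1^*$. Let $\pi\colon X\to\bar N$ be its transitive collapse. Every element of $X$ has the form $k_0^*(F)(s_1)$ with $F\in N_0$. So $\pi\circ k_0^*\colon N_0\to\bar N$ is the ultrapower by the ultrafilter derived from $k_0^*$ and $s_1$. This ultrafilter belongs to $N_0$, since $k_0^*$ is definable there. Symmetrically, $\pi\circ k_1^*$ is an internal ultrapower of $N_1$. These two embeddings witness UA for $U_0$ and $U_1$.
\end{proof}

It remains to choose $\vec\HH$ so that $\kappa$ stays strong.

\begin{lemma}\label{lem:strong}
For every $\theta$, all sufficiently large $\xi$ satisfy $V_\theta\subseteq M_{E(\kappa,\xi)}$ and $j_{E(\kappa,\xi)}(\kappa)>\theta$. If $E(\kappa,\xi)$ is full for a proper class of $\xi$, then $\kappa$ is strong in $V[G]$.
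\end{lemma}

\begin{proof}
Take $E$ as in Fact \ref{fact:K}(3). The ultrapower by any later $E(\kappa,\xi)$ contains $E$ and $V_{\kappa+1}$, so it contains $j_E(V_\kappa)\supseteq V_\theta$. Also $j_{E(\kappa,\xi)}(\kappa)>\xi$, by Fact \ref{fact:K}(1) and (2).

For the second assertion, let $\theta>\ell(\kappa)$ be a fixed point of the $\beth$-function with $\po\in V_\theta$, and choose a full $E(\kappa,\xi)$ with $\xi$ sufficiently large. The target of its canonical lift contains $V_\theta$, $G_\kappa$ and $g_\kappa$. Hence it contains $V_\theta[G]=(V_\theta)^{V[G]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Using G\"odel pairing, regard each ordinal as a pair of ordinals. For inaccessible $\alpha<\kappa$, let $\ell(\alpha)$ be the first coordinate of $o(\alpha)$ if this is a possible value for $\alpha$, and let $\ell(\alpha)=\alpha^{++}$ otherwise. Choose the maps $c_\alpha$, $\alpha<\kappa$, arbitrarily. Let $\ell(\kappa)=\lambda$.

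Suppose that $\xi$ is sufficiently large and has first coordinate $\lambda$, and let $j=j_{E(\kappa,\xi)}$. By coherence and Lemma \ref{lem:strong}, $j(\ell\uhr\kappa)(\kappa)=\lambda$, and the $\kappa$-th member of $j(\la\HH_\alpha\colon\alpha<\kappa\ra)$ has the form $(H(\lambda),\in,c,\kappa)$, where $c$ is a permitted choice for $c_\kappa$. There are only set many possibilities for $c$, so one of them occurs for a proper class of $\xi$. Take it as $c_\kappa$.

Now $E(\kappa,\xi)$ is full for a proper class of $\xi$, so $\kappa$ is strong in $V[G]$ by Lemma \ref{lem:strong}. The forcing preserves cofinalities, and Theorem \ref{thm:UA} gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equi}]
Given a strong cardinal, pass to $L[\vec E]$ and take $\ell(\alpha)=\alpha^{++}$ for all $\alpha$. Then $E(\kappa,\xi)$ is full for all sufficiently large $\xi$, so Theorem \ref{thm:UA} and Lemma \ref{lem:strong} apply. The other direction is trivial.
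\end{proof}

\section{Open questions and concluding remarks}\label{sec:open}

Under UA, every $\sigma$-complete ultrafilter on the least measurable cardinal is isomorphic to a finite power of its unique normal measure \cite{Goldberg}. So by cutting our models at the first inaccessible above their least measurable $\alpha$, we obtain the ultrafilter structure of the model in \cite{BK} with other values of $2^\alpha$, such as $\alpha^{+3}$ or $\alpha^{+\omega+1}$.

Theorems \ref{thm:goldberg} and \ref{thm:main} leave a gap between strong and supercompact cardinals. Lemma \ref{lem:lift} needs the generators of an extender to be bounded below the next stage of the iteration, and this fails once extenders overlap those stages.

\begin{question}
Is UA consistent with the failure of GCH at two strong cardinals? At a superstrong cardinal?
\end{question}

The absence of inaccessibles in $(\alpha,\ell(\alpha)]$ is what allowed us to show that the map $e$ in Theorem \ref{thm:unique} is the identity. We do not know how far this restriction can be relaxed.

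\begin{question}
Does Theorem \ref{thm:main} hold for every $\lambda\geq\kappa^{++}$ of cofinality greater than $\kappa$?
\end{question}

Finally, the splitting forcing of \cite{Kaplan} is a product, and for this reason the different lifts of a measure have the same ultrapower. In our iteration, the generic above stage $\kappa$ in $j_\eta(G)$ depends on $\eta$.

\begin{question}
Can Theorem \ref{thm:FM} be strengthened so that the $\tau$ normal measures associated with each extender have the same ultrapower?
\end{question}

\end{document}
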